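\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\C{\mathcal{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Extremizers for $L^q\to L^p$ Fourier restriction on hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extremizers for the $L^2\to L^p$ extension inequality on the hyperboloid $\H^d\subset\R^{d+1}$ are known to exist at all non-endpoint exponents, by work of Carneiro, Oliveira e Silva, Sousa and Stovall. We remove the restriction to $L^2$. In every dimension, we show that extremizers exist, and extremizing sequences are precompact modulo symmetries, at every pair of exponents in the interior of the region where the $L^q\to L^p$ inequality holds. On the two endpoint lines we show that precompactness is equivalent to a strict inequality between the optimal constant and that of the paraboloid or the cone. This criterion is new also for $q=2$, $d\geq3$, $p\neq4$. Finally, for $d=1$ we find the optimal $L^{2k}\to L^{2k}$ constant for every $k\geq3$, and show that it is not attained.
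\end{abstract}

\maketitle

\section{Introduction}

Fourier extension estimates on the hyperboloid sit between two scale invariant theories. Small caps of the hyperboloid resemble the paraboloid, and large caps resemble the cone. The hyperboloid has no dilations of its own, so an extremizing sequence may lose compactness by drifting towards either model. This paper determines when that happens, for data in $L^q$.

Write $\jp{\xi}=\sqrt{1+|\xi|^2}$ and $\H^d=\{(\xi,\jp{\xi}):\xi\in\R^d\}$, and give $\H^d$ the Lorentz invariant measure $\d\sigma=\d\xi/\jp{\xi}$. Functions on $\H^d$ are complex-valued, and are identified with functions of $\xi$. The extension operator is
$$Tf(x,t)=\int_{\R^d}e^{ix\cdot\xi}e^{it\jp{\xi}}f(\xi)\,\frac{\d\xi}{\jp{\xi}},$$
and ${\bf H}_{d,p,q}$ denotes the optimal constant in
\begin{equation}\label{Ext}
\|Tf\|_{L^p(\R^{d+1})}\leq{\bf H}_{d,p,q}\,\|f\|_{L^q(\H^d)}.
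\end{equation}
An \emph{extremizer} is a nonzero function for which equality holds. An \emph{extremizing sequence} is one with $\|f_n\|_q=1$ and $\|Tf_n\|_p\to{\bf H}_{d,p,q}$. By a \emph{symmetry} we mean a map
$$f\mapsto e^{i(\theta+x\cdot\xi+t\jp{\xi})}\,f\circ L,$$
where $L$ is a Lorentz transformation preserving $\H^d$. Symmetries preserve both sides of \eqref{Ext}. We say that \emph{precompactness holds} if, for every extremizing sequence $\{f_n\}$, there are symmetries $S_n$ such that $\{S_nf_n\}$ has a subsequence converging in $L^q(\H^d)$. The limit is then an extremizer.

Set
$$\kappa:=\frac p{q'},\qquad\kappa_-:=\frac{d+2}d,\qquad\kappa_+:=\frac{d+1}{d-1}\quad(\kappa_+=\infty\text{ if }d=1).$$
Standard examples show that, for $q>1$, inequality \eqref{Ext} requires $\kappa_-\leq\kappa\leq\kappa_+$ and $q\leq p$. In the $(1/q,1/p)$-plane, the pairs with a given $\kappa$ lie on a ray issuing from the trivial estimate $L^1\to L^\infty$. We call $(q,p)$ \emph{admissible} if
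\begin{equation}\label{Range}
1<q<p<\infty,\qquad\kappa_-\leq\kappa\leq\kappa_+,
\end{equation}
and $T$ is bounded from $L^{q_0}$ to $L^{p_0}$ for some $p_0=\kappa q_0'<p$, that is, at some point further along the same ray. Inequality \eqref{Ext} is known for all pairs satisfying \eqref{Range} and
\begin{equation}\label{Known}
\begin{cases}p>4,&\text{if }d=1;\\ p>\frac{2(d+3)}{d+1},&\text{if }d\geq2.\end{cases}
\end{equation}
For $d\geq2$ this is a theorem of Bruce \cite{Br22}. For $d=1$, where $p>4$ is necessary, see Lemma \ref{Bounded1D}. Since these conditions are open along each ray, \emph{every pair satisfying \eqref{Range} and \eqref{Known} is admissible}. This includes all of Strichartz's estimates \cite{St77} with $q=2$, endpoints included.

The extremal problem has so far been studied for $q=2$. Quilodr\'an \cite{Qu15} found the optimal constants at the endpoints $(d,p)=(2,4),(2,6),(3,4)$ and proved that they are not attained. Carneiro, Oliveira e Silva and Sousa \cite{COS19} did the same for $(1,6)$, and proved that extremizers exist at all non-endpoint exponents when $d\in\{1,2\}$. Together with Stovall \cite{COSS21}, they extended the existence theorem to $d\geq3$. Our main result contains both existence theorems as the case $q=2$.

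\begin{theorem}\label{Thm1}
Let $d\geq1$, and let $(q,p)$ be admissible with $\kappa_-<\kappa<\kappa_+$. Then precompactness holds. In particular, extremizers for inequality \eqref{Ext} exist.
\end{theorem}

Theorem \ref{Thm1} covers the whole interior of the region where \eqref{Ext} holds, whatever that region turns out to be. For $d=1$ this is the range $p>\max\{4,q,3q'\}$.

On the endpoint lines, the comparison is with the extension operators of the paraboloid and the cone,
$$T_0g(y,s)=\int_{\R^d}e^{i(y\cdot\eta+s|\eta|^2)}g(\eta)\,\d\eta,\qquad T_\infty g(y,s)=\int_{\R^d}e^{i(y\cdot\eta+s|\eta|)}g(\eta)\,\frac{\d\eta}{|\eta|}.$$
Define
$${\bf H}^{\lim}_{d,p,q}:=\begin{cases}2^{1/p}\,\|T_0\|_{L^q(\d\eta)\to L^p},&\text{if }\kappa=\kappa_-;\\ \|T_\infty\|_{L^q(\d\eta/|\eta|)\to L^p},&\text{if }\kappa=\kappa_+.\end{cases}$$

\begin{theorem}\label{Thm2}
Let $d\geq1$, and let $(q,p)$ be admissible with $\kappa\in\{\kappa_-,\kappa_+\}$.
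\begin{itemize}
\item[(a)] We have ${\bf H}_{d,p,q}\geq{\bf H}^{\lim}_{d,p,q}$. Precompactness holds if and only if this inequality is strict.
\item[(b)] Let $\{f_n\}$ be an extremizing sequence with no subsequence that converges modulo symmetries. After passing to a subsequence and applying symmetries, there are $\lambda_n>0$ such that the functions
$$\eta\mapsto\lambda_n^{d/q}\jp{\lambda_n\eta}^{-1/q}f_n(\lambda_n\eta)$$
converge in $L^q(\R^d)$. If $\kappa=\kappa_-$, then $\lambda_n\to0$ and the limit is an extremizer for $T_0$. If $\kappa=\kappa_+$, then $\lambda_n\to\infty$ and the limit is $|\eta|^{-1/q}G$, where $G$ is an extremizer for $T_\infty$.
\end{itemize}
\end{theorem}

It was asked in \cite{COS19} whether extremizers are also absent at the $L^2$ endpoints where $p$ is not an even integer. We do not settle this question. Theorem \ref{Thm2} shows that, at each of those endpoints, either an extremizer exists or the optimal constant equals ${\bf H}^{\lim}_{d,p,2}$. At the four even endpoints there are no extremizers, so part (b) applies to every extremizing sequence. By Foschi's classification \cite{Fo07}, the limiting profile there is a gaussian on the paraboloid or an exponential on the cone.

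The last result shows that the assumption $q<p$ cannot be dropped from Theorem \ref{Thm1}. It also supplies an infinite family of optimal constants. Here $\sigma^{(\ast k)}$ is the $k$-fold convolution of $\sigma$, for which an explicit recursion is given in \cite[Section 3]{COS19}.

\begin{theorem}\label{Thm3}
For every integer $k\geq3$,
$${\bf H}_{1,2k,2k}^{2k}=(2\pi)^2\int_k^\infty\big(\sigma^{(\ast k)}(0,s)\big)^2\,s\,\d s<\infty,$$
and inequality \eqref{Ext} has no extremizers when $d=1$ and $p=q=2k$.
\end{theorem}

As in \cite{COS19,COSS21}, the main task behind Theorems \ref{Thm1} and \ref{Thm2} is to find a \emph{special cap} carrying a fixed share of the mass. In \cite{COS19} this relies on the lower endpoint being an even integer, and in \cite{COSS21} on bilinear restriction estimates. We use instead an elementary bound for $\one_E\sigma\ast\one_E\sigma$ (Proposition \ref{Energy}), which holds in all dimensions and at all scales. It selects the radius of the cap as well as its center, and this is what lets us treat the interior and both endpoint lines together. Bilinear theory enters only through \cite{Br22}, to verify admissibility when $q\geq2$.

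\subsection{Klein--Gordon propagator}
If $\widehat g=f/\jp{\xi}$, then $Tf=(2\pi)^de^{it\sqrt{1-\Delta}}g$ and $\|f\|_{L^q(\H^d)}=\|\jp{\xi}^{1/q'}\widehat g\|_{L^q(\R^d)}$. Our results therefore concern Strichartz estimates for the Klein--Gordon equation with data in the Lorentz invariant Fourier--Lebesgue spaces. The case $q=2$ corresponds to $H^{1/2}(\R^d)$.

\subsection*{Historical remarks}
Existence of extremizers beyond $L^2$ was proved for the paraboloid by Stovall \cite{St20}. It was then treated for the sphere by Flock and Stovall \cite{FS22}, for the cone by Negro, Oliveira e Silva, Stovall and Tautges \cite{NOST25}, and for the hyperbolic paraboloid by Bruce, Oliveira e Silva and Stovall \cite{BOS26}. The last of these papers lists hyperboloids among the remaining cases. Our plan of localizing first in frequency and then in space-time comes from \cite{St20}, as does the idea of Lemma \ref{Bessel}. The reduction to one level set by Lorentz space interpolation is close to an argument in \cite{BOS26}. Criteria like Theorem \ref{Thm2}(a) were obtained for the sphere by Frank, Lieb and Sabin \cite{FLS16} and in \cite{FS22}, and concentration at the even $L^2$ endpoints of the hyperboloid is discussed in \cite{Qu15,COS19}.

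Proposition \ref{Energy} combines a formula of Blaschke--Petkantschin type, in the spirit of Drury's work on $k$-plane transforms \cite{Dr84}, with a determinant bound of the kind studied by Oberlin \cite{Ob00} and Gressman \cite{Gr11}. The upper bound in Theorem \ref{Thm3} follows an argument used on spheres by Carneiro and Oliveira e Silva \cite{CO15}.

\subsection*{Structure of the paper}
Section \ref{sec:Lorentz} introduces caps and a family of rescaled operators joining $T_0$ to $T_\infty$. Section \ref{sec:Conv} contains the convolution estimate. Section \ref{sec:Diag} proves Theorem \ref{Thm3}. The special cap is constructed in Section \ref{sec:Cap}, and Theorems \ref{Thm1} and \ref{Thm2} are proved in Section \ref{sec:CC}.

\subsection*{A word on notation}
Implicit constants in $\lesssim$ and $\simeq$ may depend on $d$, on the exponents and on the norm of $T$ at $(q_0,p_0)$. By interpolation we may assume that $q<q_0<\infty$. Since $\kappa>1$, every admissible pair satisfies $p>\max\{q,q'\}\geq2$. Lebesgue measure is written $|\cdot|$.

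\section{Lorentz invariance and rescaling}\label{sec:Lorentz}

\subsection{Caps}
For $X=(\xi,\tau)$ and $Y=(\xi',\tau')$, let $[X,Y]=\tau\tau'-\xi\cdot\xi'$. The formula $\cosh\dist(X,Y)=[X,Y]$ makes $\H^d$ a model of hyperbolic space, on which Lorentz transformations act transitively by isometries. Define the caps
$$\C(Z,\lambda):=\{X\in\H^d:\sinh\dist(X,Z)\leq\lambda\}.$$
The cap centered at the vertex is $\{|\xi|\leq\lambda\}$. With $v(\lambda):=\lambda^d/\jp{\lambda}$, we have
\begin{equation}\label{Volume}
\sigma(\C(Z,\lambda))\simeq\begin{cases}v(\lambda),&\text{if }d\geq2\text{ or }\lambda\leq1;\\ \log(1+\lambda),&\text{if }d=1.\end{cases}
\end{equation}
For $P\in\H^d+\H^d$, let $\rho(P):=(\frac14[P,P]-1)^{1/2}$, so that $\rho(X+Y)=\sinh(\frac12\dist(X,Y))$.

\begin{lemma}\label{Pairs}
For measurable $E\subset\H^d$ and $\lambda>0$,
$$(\sigma\otimes\sigma)\big(\{(X,Y)\in E^2:\rho(X+Y)\leq\lambda\}\big)\leq2\sigma(E)\sup_{Z\in\H^d}\sigma(E\cap\C(Z,4\lambda)).$$
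\end{lemma}

\begin{proof}
If $\lambda\leq1$, then $\rho=\rho(X+Y)\leq\lambda$ gives $\sinh\dist(X,Y)=2\rho\jp{\rho}\leq4\lambda$, and Fubini's theorem applies.

If $\lambda>1$, use the upper half-space model. Points are $X=(y,a)$ and $Y=(y',a')$ in $\R^{d-1}\times(0,\infty)$, and
$$\cosh\dist(X,Y)=\frac{|y-y'|^2+a^2+a'^2}{2aa'}.$$
By symmetry, at the cost of a factor $2$, we need only count pairs with $a\leq a'$. Put $b=\lambda+\jp{\lambda}$ and $X^*=(y,ba)$. The condition $\rho(X+Y)\leq\lambda$ implies $\cosh\dist(X,Y)\leq b^2$. Hence
$$\cosh\dist(X^*,Y)\leq\frac1b\cosh\dist(X,Y)+\frac{ba}{2a'}\leq\frac{3b}2\leq4\lambda.$$
So $Y\in\C(X^*,4\lambda)$, and we conclude by integrating first in $Y$.
\end{proof}

\subsection{Rescaled hyperboloids}
Fix an admissible pair $(q,p)$. For $0<\lambda<\infty$, define
$$\phi_\lambda(\eta):=\frac{\jp{\lambda\eta}-1}{\jp{\lambda}-1},\qquad w_\lambda(\eta):=\frac{\jp{\lambda}}{\jp{\lambda\eta}}.$$
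Set also $\phi_0=|\eta|^2$, $w_0=1$, $\phi_\infty=|\eta|$ and $w_\infty=|\eta|^{-1}$. The maps $\lambda\mapsto\phi_\lambda$ and $\lambda\mapsto w_\lambda$ are continuous from $[0,\infty]$ to $C^\infty(\R^d\setminus\{0\})$. Let $\Phi_\lambda(\eta)=(\eta,\phi_\lambda(\eta))$, $\d\sigma_\lambda=w_\lambda\,\d\eta$, and
$$T_\lambda g(z):=\int_{\R^d}e^{iz\cdot\Phi_\lambda(\eta)}g(\eta)\,\d\sigma_\lambda(\eta),\qquad z\in\R^{d+1}.$$
This agrees with the earlier definitions of $T_0$ and $T_\infty$.

For $0<\lambda<\infty$, the map $D_\lambda f(\eta):=v(\lambda)^{1/q}f(\lambda\eta)$ is an isometry of $L^q(\H^d)$ onto $L^q(\sigma_\lambda)$, and
$$Tf(x,t)=v(\lambda)^{1/q'}e^{it}\,(T_\lambda D_\lambda f)\big(\lambda x,(\jp{\lambda}-1)t\big).$$
Therefore
\begin{equation}\label{Scaling}
\|Tf\|_p=c(\lambda)^{1/p}\|T_\lambda D_\lambda f\|_p,\qquad c(\lambda):=\frac{v(\lambda)^\kappa}{\lambda^d(\jp{\lambda}-1)}.
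\end{equation}
Define the set of allowed scales by
$$\Lambda:=\begin{cases}[0,\infty),&\text{if }\kappa=\kappa_-;\\ (0,\infty),&\text{if }\kappa_-<\kappa<\kappa_+;\\ (0,\infty],&\text{if }\kappa=\kappa_+.\end{cases}$$
The last case occurs only for $d\geq2$. The function $c$ extends to a positive continuous function on $\Lambda$, with $c(0)=2$ in the first case and $c(\infty)=1$ in the last. Put $N(\lambda):=c(\lambda)^{-1/p}{\bf H}_{d,p,q}$.

\begin{lemma}\label{Rescaled}
The operators $T_\lambda$ have the following properties.
\begin{itemize}
\item[(a)] $\|T_\lambda\|_{L^q(\sigma_\lambda)\to L^p}\leq N(\lambda)$ for all $\lambda\in\Lambda$, with equality if $0<\lambda<\infty$. The norms $\|T_\lambda\|_{L^{q_0}(\sigma_\lambda)\to L^{p_0}}$ are bounded on compact subsets of $\Lambda$.
\item[(b)] If $0<\lambda<\infty$ and $g\in L^1\cap L^2(\sigma_\lambda)$ is supported in $\{|\eta|\geq K\}$, then for every unit ball $B\subset\R^{d+1}$,
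$$\|T_\lambda g\|_{L^2(B)}^2\lesssim K^{-1}\|g\|_{L^2(\sigma_\lambda)}^2.$$
\item[(c)] If $\lambda_n\to\lambda_*\in\Lambda$, $|z_n|\to\infty$ and $\psi\in L^1(\R^d)$, then $\int e^{iz_n\cdot\Phi_{\lambda_n}}\psi\,\d\eta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\lambda<\infty$, part (a) is \eqref{Scaling} and its analogue at $(q_0,p_0)$, which involves the same function $c$. For $\lambda\in\{0,\infty\}$, apply Fatou's lemma to bounded functions with compact support in $\R^d\setminus\{0\}$. These are dense in $L^q(\sigma_\lambda)$.

Part (b) is the usual local smoothing estimate. Splitting $g$ into $2d$ pieces, we may assume that $\eta_1\geq|\eta|/\sqrt d$ on its support. Write $z=(y_1,y',s)$ and fix $y_1$. Change variables from $\eta_1$ to $\phi_\lambda(\eta)$ and use Plancherel's theorem to get
$$\int|T_\lambda g|^2\,\d y'\,\d s=(2\pi)^d\int|g|^2\frac{w_\lambda}{\partial_1\phi_\lambda}\,\d\sigma_\lambda,\qquad\frac{w_\lambda}{\partial_1\phi_\lambda}=\frac{\jp{\lambda}}{(\jp{\lambda}+1)\eta_1}\leq\frac{\sqrt d}K.$$
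Now integrate over an interval of length $2$ in $y_1$.

For (c), note that the Hessian of $\phi_{\lambda_*}$ is nonzero at every $\eta\neq0$. This uses $d\geq2$ when $\lambda_*=\infty$. By density and a partition of unity, we may take $\psi\in C_c^\infty(\R^d\setminus\{0\})$, with $|\partial_e^2\phi_{\lambda_n}|$ bounded below on a ball containing its support, for a fixed direction $e$ and all large $n$. Write $z_n=(y_n,s_n)$. If $|y_n|\geq C|s_n|$ with $C$ large, integrate by parts. Otherwise apply van der Corput's lemma in the direction $e$. In both cases the integral is $O(|z_n|^{-1/2})$.
\end{proof}

\section{Convolutions}\label{sec:Conv}

We show that, for a set of given measure, distant pairs of points contribute little to the $L^2$ norm of the convolution. The first step is a lower bound for simplices inscribed in a subset of the sphere. Let $\nu$ be the uniform probability measure on $\S^{d-1}$. For $\omega_0,\dots,\omega_d\in\S^{d-1}$, let $\Delta(\omega_0,\dots,\omega_d)$ be the absolute value of the determinant with columns $(\omega_j,1)\in\R^{d+1}$.

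\begin{lemma}\label{Simplex}
Let $d\geq2$ and $m:=\frac{d(d+1)}{d-1}$. For measurable $U\subset\S^{d-1}$,
$$\int_{U^{d+1}}\Delta\,\d\nu^{\otimes(d+1)}\gtrsim\nu(U)^m.$$
\end{lemma}

\begin{proof}
Put $\theta=\frac{d-1}{d+1}$. Every parallelepiped $Q\subset\R^d$ satisfies $\nu(Q)\lesssim|Q|^\theta$. Indeed, an affine change of variables in a fixed Schwartz function gives $F$ with $|\widehat F|\geq1$ on $Q$ and $\|F\|_r\simeq|Q|^{1/r'}$. We then apply the Stein--Tomas inequality $\int|\widehat F|^2\,\d\nu\lesssim\|F\|_r^2$, where $r'=2/\theta$.

Assume $\nu(U)>0$, and choose $d+2$ points $\omega_0,\dots,\omega_{d+1}$ independently and uniformly in $U$. Almost surely, any $d+1$ of them are affinely independent. By symmetry, with probability at least $\frac1{d+2}$ the value $\Delta=\Delta(\omega_0,\dots,\omega_d)$ is the largest of the $d+2$ determinants obtained by omitting one point. On that event, Cramer's rule places $\omega_{d+1}$ in
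$$Q=\Big\{\omega_0+\sum_{j=1}^dc_j(\omega_j-\omega_0):|c_j|\leq1\Big\},\qquad|Q|=2^d\Delta.$$
The set $Q$ does not depend on $\omega_{d+1}$. By Jensen's inequality,
$$\frac1{d+2}\leq\frac{\mathbb E[\nu(Q)]}{\nu(U)}\lesssim\frac{\mathbb E[\Delta^\theta]}{\nu(U)}\leq\frac{(\mathbb E[\Delta])^\theta}{\nu(U)}.$$
The integral in the statement equals $\nu(U)^{d+1}\mathbb E[\Delta]$, and $d+1+1/\theta=m$.
\end{proof}

\begin{proposition}\label{Energy}
Let $d\geq1$, let $E\subset\H^d$ have measure $\sigma(E)=\mu<\infty$, and set $h=\one_E\sigma\ast\one_E\sigma$. For every $\lambda>0$,
\begin{equation}\label{EnergyBound}
\int_{\{\rho(P)>\lambda\}}h(P)^2\,\d P\lesssim\mu^{2+\frac{(d-1)^2}{d^2+1}}\big(\lambda\jp{\lambda}^d\big)^{-\frac2{d^2+1}}.
\end{equation}
\end{proposition}

\begin{proof}
We use delta calculus, that is, the coarea formula. On the half-space $\tau>0$ we have $\d\sigma(X)=2\delta([X,X]-1)\,\d X$. For $P$ with $\rho=\rho(P)>0$, it follows that
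$$h(P)=\int\one_E(X)\one_E(P-X)\,\d\nu_P(X),\qquad\d\nu_P(X):=2\delta\big([P,P]-2[X,P]\big)\,\d\sigma(X).$$
In a Lorentz frame where $P=(0,2\jp{\rho})$, the measure $\nu_P$ is uniformly distributed on the sphere $\{(\rho\omega,\jp{\rho}):\omega\in\S^{d-1}\}$. Its total mass is
$$A(P)=\frac{|\S^{d-1}|\,\rho^{d-2}}{2\jp{\rho}},$$
where $|\S^{d-1}|$ is the area of the sphere. If $d=1$, then $h\leq A=(\rho\jp{\rho})^{-1}$ and $\int h=\mu^2$, which gives \eqref{EnergyBound}. From now on let $d\geq2$.

The inversion $W=2P/[P,P]$ is injective and has Jacobian $(2/[P,P])^{d+1}$ in absolute value. Moreover,
$$\d\nu_P(X)=\frac2{[P,P]}\,\delta\big(1-[X,W]\big)\,\d\sigma(X).$$
When we multiply $d+1$ copies of $\nu_P$, the prefactors combine to give exactly this Jacobian. Writing $D=|\det(X_0,\dots,X_d)|$, we obtain
\begin{equation}\label{BP}
\int\!\!\int_{E^{d+1}}D\,\d\nu_P^{\otimes(d+1)}\,\d P\leq\int_{E^{d+1}}\!\int_{\R^{d+1}}D\prod_{j=0}^d\delta\big(1-[X_j,W]\big)\,\d W\,\d\sigma^{\otimes(d+1)}\leq\mu^{d+1},
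\end{equation}
because the integral in $W$ equals $1$ whenever $D\neq0$.

In the frame above, $D=\jp{\rho}\rho^d\Delta(\omega_0,\dots,\omega_d)$. By Lemma \ref{Simplex} and the bound $h(P)\leq\nu_P(E)$, the inner integral on the left of \eqref{BP} is
$$\gtrsim\jp{\rho}\rho^dA^{d+1}\Big(\frac{\nu_P(E)}A\Big)^m\geq\jp{\rho}\rho^dA^{-\frac{d+1}{d-1}}h^m\simeq\big(\rho\jp{\rho}^d\big)^{\frac2{d-1}}h^m.$$
Hence $\int_{\{\rho>\lambda\}}h^m\lesssim\mu^{d+1}(\lambda\jp{\lambda}^d)^{-2/(d-1)}$. Since $m>2$ and $\int h=\mu^2$, H\"older's inequality gives
$$\int_{\{\rho>\lambda\}}h^2\lesssim\mu^{\frac{2(m-2)}{m-1}}\Big(\mu^{d+1}\big(\lambda\jp{\lambda}^d\big)^{-\frac2{d-1}}\Big)^{\frac1{m-1}}.$$
This is \eqref{EnergyBound}, as $m-1=\frac{d^2+1}{d-1}$.
\end{proof}

\section{Nonexistence of extremizers on the diagonal}\label{sec:Diag}

In this section $d=1$. We parametrize $\H^1$ by $X(\theta)=(\sinh\theta,\cosh\theta)$, so that $\d\sigma=\d\theta$. We first record the range of \eqref{Ext}, using a standard summation argument.

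\begin{lemma}\label{Bounded1D}
If $4<p<\infty$, $p\geq3q'$ and $q\leq p$, then ${\bf H}_{1,p,q}<\infty$.
\end{lemma}

\begin{proof}
Let $f_j$ be the restriction of $f$ to $j-\frac12\leq\theta<j+\frac12$, and put $r=\frac p{p-3}\leq q$. It is proved in \cite[Section 5.1]{COS19} that, for $p>4$,
$$\|Tf_j\,Tf_\ell\|_{p/2}\lesssim e^{-|j-\ell|/p}\|f_j\|_r\|f_\ell\|_r.$$
Let $a_j=\|f_j\|_q\geq\|f_j\|_r$. The case $j=\ell$ gives $\|Tf_j\|_p\lesssim a_j$. Fix an integer $n\geq p$. Use subadditivity of $x\mapsto x^{p/n}$ and then H\"older's inequality, pairing the two most distant indices. This gives
$$\|Tf\|_p^p\leq\sum_{j_1,\dots,j_n}\int\prod_{i=1}^n|Tf_{j_i}|^{p/n}\lesssim\sum_{j_1,\dots,j_n}e^{-\frac1n\max_{i,i'}|j_i-j_{i'}|}\sum_{i=1}^na_{j_i}^p\lesssim\sum_ja_j^p\leq\|f\|_q^p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Plancherel's theorem gives $\|Tf\|_{2k}^{2k}=(2\pi)^2\|(f\sigma)^{(\ast k)}\|_2^2$. Write points of the forward light cone as $P=sX(\alpha)$, so that $\d P=s\,\d s\,\d\alpha$. By Lorentz invariance, $\sigma^{(\ast k)}(P)=\sigma^{(\ast k)}(0,s)$. Let $M$ be the integral in the statement.

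If $\sum_jX(\theta_j)=sX(\alpha)$, then $\sum_j\cosh(\theta_j-\alpha)=s$, so $|\theta_j-\alpha|\leq s$ for all $j$. For $f=\one_{\{|\theta|\leq R\}}$, we thus have $(f\sigma)^{(\ast k)}=\sigma^{(\ast k)}$ wherever $|\alpha|\leq R-s$. Consequently
$$\frac{\|(f\sigma)^{(\ast k)}\|_2^2}{\|f\|_{2k}^{2k}}\geq\int_k^\infty\big(\sigma^{(\ast k)}(0,s)\big)^2\Big(1-\frac sR\Big)_+s\,\d s.$$
Letting $R\to\infty$ gives ${\bf H}_{1,2k,2k}^{2k}\geq(2\pi)^2M$. In particular $M<\infty$, by Lemma \ref{Bounded1D}.

For the reverse inequality, set $J(\theta_1,\dots,\theta_k)=\sigma^{(\ast k)}(\sum_jX(\theta_j))$. This function is symmetric and invariant under a common translation of its variables. It is positive almost everywhere, because $\sigma^{(\ast k)}$ is the image of $\d\theta_1\cdots\d\theta_k$ under the sum map. For the same reason, if $\chi\geq0$ has integral $1$, then
$$M=\int\chi(\alpha)\,\sigma^{(\ast k)}(P)^2\,\d P=\int_{\R^k}\chi(\alpha(\theta))J(\theta)\,\d\theta=\int_{\R^{k-1}}J(0,\theta_2,\dots,\theta_k)\,\d\theta_2\cdots\d\theta_k.$$
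In the last step we integrated along the common translations, which shift $\alpha$. The Cauchy--Schwarz inequality on the fibers of the sum map, followed by the arithmetic-geometric mean inequality, yields
$$\frac{\|Tf\|_{2k}^{2k}}{(2\pi)^2}\leq\int_{\R^k}\prod_{j=1}^k|f(\theta_j)|^2\,J\,\d\theta\leq\frac1k\sum_{j=1}^k\int_{\R^k}|f(\theta_j)|^{2k}J\,\d\theta=M\|f\|_{2k}^{2k}.$$
This holds first for bounded $f$ with compact support, and then for all $f\in L^{2k}$ by continuity. The formula for the constant follows.

An extremizer would give equality in the second inequality, so $|f(\theta_1)|=\dots=|f(\theta_k)|$ almost everywhere. Then $|f|$ would be constant, which is impossible for a nonzero function in $L^{2k}(\R)$.
\end{proof}

\section{Special cap}\label{sec:Cap}

We return to $d\geq1$ and a fixed admissible pair $(q,p)$. The next result says that a function with a large extension has a substantial piece that is roughly constant in modulus on a large part of one cap. The radius of that cap can degenerate only in the way that $\Lambda$ permits.

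\begin{proposition}\label{SpecialCap}
For every $\delta>0$ there exist $\gamma>0$ and a compact set $\Lambda_0\subset\Lambda$ with the following property. If $\|f\|_q=1$ and $\|Tf\|_p\geq\delta$, then there are $\lambda\in\Lambda_0\cap(0,\infty)$ and a Lorentz transformation $L$ such that $g=D_\lambda(f\circ L)$ satisfies
$$\sigma_\lambda\big(\{|\eta|\leq4,\ \gamma\leq|g(\eta)|\leq\gamma^{-1}\}\big)\geq\gamma.$$
\end{proposition}

\begin{proof}
In this proof, constants may also depend on $\delta$.

\smallskip
\noindent\emph{Step 1. Reduction to a level set.}
Let $E_j=\{2^{j-1}<|f|\leq2^j\}$ and $f_j=f\one_{E_j}$. Real interpolation \cite[Section 5.3]{BL76} between $L^1\to L^\infty$ and $L^{q_0}\to L^{p_0}$ shows that $T$ maps the Lorentz space $L^{q,p}$ to $L^p$. Thus, for every $I\subset\Z$,
$$\Big\|T\sum_{j\in I}f_j\Big\|_p\leq C\Big(\sum_{j\in I}\|f_j\|_q^p\Big)^{1/p}\leq C\sup_{j\in I}\|f_j\|_q^{1-q/p},$$
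with $C$ independent of $\delta$. Choose $\alpha>0$ with $C\alpha^{1-q/p}=\delta/2$, and take $I=\{j:\|f_j\|_q<\alpha\}$. At most $\alpha^{-q}$ indices lie outside $I$. One of them therefore satisfies $\|Tf_j\|_p\geq\delta\alpha^q/2$.

Fix this $j$, and put $E=E_j$, $\mu=\sigma(E)$ and $F=2^{-j}f_j$. Then $|F|\leq\one_E$ and $2^j\mu^{1/q}\simeq1$. Since $p/q=p-\kappa$ and $p_0/q_0=p_0-\kappa$, we have
$$\|TF\|_p^p\gtrsim\mu^{p-\kappa},\qquad\|TF\|_{p_0}^{p_0}\lesssim\mu^{p_0-\kappa},\qquad\|TF\|_\infty\leq\mu.$$
For every $\eps>0$, it follows that
$$\mu^{p-\kappa}\lesssim\eps^{p-p_0}\mu^{p-\kappa}+\mu^p\,|\{|TF|>\eps\mu\}|.$$
Fixing $\eps$ small enough, in terms of $\delta$, we obtain
\begin{equation}\label{Large}
|\{|TF|>\eps\mu\}|\gtrsim\mu^{-\kappa}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Finding the cap.}
Suppose that $\lambda>0$ satisfies
\begin{equation}\label{Spread}
\sup_Z\sigma(E\cap\C(Z,4\lambda))\leq\eps^2\mu/4.
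\end{equation}
Up to a reflection, $(TF)^2$ is the Fourier transform of $F\sigma\ast F\sigma$, and $|F\sigma\ast F\sigma|\leq\one_E\sigma\ast\one_E\sigma$. By Lemma \ref{Pairs}, the part of this convolution on $\{\rho\leq\lambda\}$ has $L^1$ norm at most $\eps^2\mu^2/2$. So the Fourier transform of the part on $\{\rho>\lambda\}$ exceeds $\eps^2\mu^2/2$ in modulus on a set of measure at least $|\{|TF|>\eps\mu\}|$. By \eqref{Large}, Chebyshev's inequality, Plancherel's theorem and Proposition \ref{Energy},
$$\mu^{-\kappa}\lesssim\mu^{-2+\frac{(d-1)^2}{d^2+1}}\big(\lambda\jp{\lambda}^d\big)^{-\frac2{d^2+1}}.$$
Rearranging, \eqref{Spread} implies
$$\lambda\jp{\lambda}^d\leq C_1\mu^\beta,\qquad\beta:=\frac{\kappa(d^2+1)-(d+1)^2}2,$$
where $C_1$ does not depend on $f$ or $\lambda$. The exponent $\beta$ increases with $\kappa$. It equals $\frac1d$ at $\kappa=\kappa_-$, and $\frac{d+1}{d-1}$ at $\kappa=\kappa_+$.

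Now \emph{define} $\lambda$ by $\lambda\jp{\lambda}^d=2C_1\mu^\beta$. Then \eqref{Spread} fails, so there is $Z\in\H^d$ with
\begin{equation}\label{Found}
\sigma(E\cap\C(Z,4\lambda))\gtrsim\mu\simeq\big(\lambda\jp{\lambda}^d\big)^{1/\beta}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The size of the cap.}
We compare \eqref{Found} with the volume \eqref{Volume}.
\begin{itemize}
\item If $\lambda\leq1$, then $\lambda^{1/\beta}\lesssim\lambda^d$. When $\kappa>\kappa_-$, we have $1/\beta<d$, so $\lambda\simeq1$. When $\kappa=\kappa_-$, we have $\mu\simeq\lambda^d$.
\item If $\lambda>1$ and $d\geq2$, then $\lambda^{(d+1)/\beta}\lesssim\lambda^{d-1}$. When $\kappa<\kappa_+$, this forces $\lambda\simeq1$. When $\kappa=\kappa_+$, we have $\mu\simeq\lambda^{d-1}$.
\item If $\lambda>1$ and $d=1$, then $\lambda^{2/\beta}\lesssim\log(1+\lambda)$, so $\lambda\simeq1$.
\end{itemize}
In every case, $\lambda$ lies in a compact subset of $\Lambda$ independent of $f$, and $\mu\simeq v(\lambda)$.

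Let $L$ send the vertex to $Z$. Under $L$ and the dilation, the set $E\cap\C(Z,4\lambda)$ corresponds to a subset of $\{|\eta|\leq4\}$. Its $\sigma_\lambda$-measure is $\sigma(E\cap\C(Z,4\lambda))/v(\lambda)\gtrsim1$. On this subset, $|g|\simeq v(\lambda)^{1/q}2^j\simeq1$.
\end{proof}

\section{Concentration compactness}\label{sec:CC}

Let $\{f_n\}$ be an extremizing sequence. We pass to subsequences freely. After applying the Lorentz transformations from Proposition \ref{SpecialCap}, there are scales $\lambda_n\in(0,\infty)$ with $\lambda_n\to\lambda_*\in\Lambda$ such that each $g_n:=D_{\lambda_n}f_n$ satisfies the conclusion of that proposition with a fixed $\gamma$.

We abbreviate the subscripts $\lambda_n$ and $\lambda_*$ to $n$ and $*$, and write $N_*=N(\lambda_*)$. Norms of $g_n$ and its pieces are taken with respect to $\sigma_n$. By \eqref{Scaling} and Lemma \ref{Rescaled}(a),
$$\|g_n\|_q=1,\qquad\|T_ng_n\|_p\to N_*,\qquad\|T_n\|_{q\to p}\to N_*,\qquad\sup_n\|T_n\|_{q_0\to p_0}<\infty.$$
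We also have
\begin{equation}\label{Origin}
\lim_{r\to0}\sup_n\sigma_n(\{|\eta|<r\})=0.
\end{equation}
For $d\geq2$ this follows from $w_n\leq\max\{1,|\eta|^{-1}\}$. For $d=1$ it follows from $w_n\leq\jp{\lambda_n}$, since $\lambda_n$ is then bounded.

For $K\in\N$, define the truncations
$$a_{n,K}:=g_n\one_{\{K^{-1}\leq|\eta|\leq K,\ K^{-1}\leq|g_n|\leq K\}}.$$

\begin{lemma}\label{Balls}
For each $K$ and $\eps>0$, there are sets $X_n$, each a union of a number of unit balls that is bounded in $n$, such that $\|T_na_{n,K}\|_{L^p(\R^{d+1}\setminus X_n)}\leq\eps$.
\end{lemma}

\begin{proof}
The functions $u=T_na_{n,K}$ are uniformly bounded in $L^{p_0}$ and uniformly Lipschitz. For small $\alpha>0$, each point where $|u|>\alpha$ is the center of a ball of radius $\simeq_K\alpha$ on which $|u|>\alpha/2$. So a maximal $1$-separated subset of $\{|u|>\alpha\}$ has bounded cardinality. The unit balls around its points cover $\{|u|>\alpha\}$. Outside them, $\int|u|^p\lesssim_K\alpha^{p-p_0}$.
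\end{proof}

We first show that no mass escapes in frequency or amplitude.

\begin{proposition}\label{Tight}
Along a subsequence, $\lim_{K\to\infty}\lim_{n\to\infty}\|g_n-a_{n,K}\|_q=0$.
\end{proposition}

\begin{proof}
We may assume that $m_K=\lim_n\|a_{n,K}\|_q^q$ exists for every $K$. These numbers increase to some $m\leq1$. The special cap and \eqref{Origin} show that $m>0$. We must prove that $m=1$.

Choose $K_n\to\infty$ so slowly that $\|a_{n,K_n}\|_q^q\to m$, and let $b_n=g_n-a_{n,K_n}$. We claim that
\begin{equation}\label{LocalSmall}
\sup_B\|T_nb_n\|_{L^1(B)}\to0,
\end{equation}
where $B$ ranges over unit balls. Fix $M>1$. Once $K_n>M$, the function $b_n$ splits into four pieces.
\begin{itemize}
\item The piece where $|g_n|>M$ has $L^1$ norm at most $M^{1-q}$, which also bounds its extension in $L^\infty$.
\item The piece where $|g_n|<M^{-1}$ has $L^{q_0}$ norm at most $M^{q/q_0-1}$. Its extension is $O(M^{q/q_0-1})$ in $L^{p_0}$.
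\item The piece where $M^{-1}\leq|g_n|\leq M$ and $|\eta|<K_n^{-1}$ tends to $0$ in $L^1$, by \eqref{Origin}.
\item The piece where $M^{-1}\leq|g_n|\leq M$ and $|\eta|>K_n$ is $O_M(1)$ in $L^1\cap L^2$. By Lemma \ref{Rescaled}(b), its extension is $O_M(K_n^{-1/2})$ in $L^2(B)$.
\end{itemize}
Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{LocalSmall}. Since $T_nb_n$ is bounded in $L^p$, the same conclusion holds with $L^{p/2}(B)$ in place of $L^1(B)$.

Fix $K$, and take $X_n$ from Lemma \ref{Balls}. As $T_na_{n,K}$ is uniformly bounded,
$$\|T_na_{n,K}\cdot T_nb_n\|_{p/2}\lesssim_K\|T_nb_n\|_{L^{p/2}(X_n)}+\eps.$$
The left side therefore tends to $0$. The inequality
$$\big||A+B|^p-|A|^p-|B|^p\big|\lesssim|AB|\,(|A|+|B|)^{p-2}$$
and H\"older's inequality now give
$$\|T_n(a_{n,K}+b_n)\|_p^p=\|T_na_{n,K}\|_p^p+\|T_nb_n\|_p^p+o(1)\leq N_*^p\big(m^{p/q}+(1-m)^{p/q}\big)+o(1).$$
On the other hand, $\|g_n-a_{n,K}-b_n\|_q^q\to m-m_K$. Letting $K\to\infty$, we find $1\leq m^{p/q}+(1-m)^{p/q}$. Since $p>q$ and $m>0$, this forces $m=1$.
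\end{proof}

It remains to control modulations. For $q\neq2$, the following form of Stovall's argument \cite{St20} replaces Bessel's inequality.

\begin{lemma}[cf. \cite{St20}]\label{Bessel}
Let $e_n^j$ be unimodular functions on $\R^d$ such that $\int e_n^j\overline{e_n^k}\,\psi\to0$ as $n\to\infty$, whenever $j\neq k$ and $\psi\in L^1(\R^d)$. Suppose that $\|h_n\|_{L^q(\R^d)}\leq1$, and that $e_n^jh_n\rightharpoonup h^j$ weakly in $L^q(\R^d)$ for each $j$. Then
$$\sum_j\|h^j\|_q^r\leq1,\qquad r:=\max\{q,q'\}.$$
\end{lemma}

\begin{proof}
We may assume that there are finitely many indices $j$. Fix finitely many disjoint sets of finite measure. Consider tuples $(\psi_j)$ of functions that are constant on each of these sets and vanish elsewhere, and let $R_n(\psi_j)=\sum_je_n^j\psi_j$.

The operator $R_n$ has norm at most $1$ from $\ell^1(L^1)$ to $L^1$, and from $\ell^1(L^\infty)$ to $L^\infty$. Its domain is finite dimensional, so the orthogonality hypothesis gives it norm $1+o(1)$ from $\ell^2(L^2)$ to $L^2$. By complex interpolation \cite[Section 5.1]{BL76}, it has norm at most $1+o(1)$ from $\ell^{r'}(L^{q'})$ to $L^{q'}$. Hence
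$$\Big|\sum_j\int h^j\psi_j\Big|=\lim_{n\to\infty}\Big|\int h_n\,R_n(\psi_j)\Big|\leq\Big(\sum_j\|\psi_j\|_{q'}^{r'}\Big)^{1/r'}.$$
Simple functions are dense in $L^{q'}$, so duality finishes the proof.
\end{proof}

\begin{proposition}\label{Convergence}
Along a subsequence, there are $z_n\in\R^{d+1}$ and $G\in L^q(\sigma_*)$ such that
$$e^{iz_n\cdot\Phi_n}g_nw_n^{1/q}\to Gw_*^{1/q}\quad\text{in }L^q(\R^d).$$
Moreover, $\|G\|_{L^q(\sigma_*)}=1$ and $\|T_*G\|_p=\|T_*\|_{q\to p}=N_*$.
\end{proposition}

\begin{proof}
Let $u_n=T_ng_n$. By Proposition \ref{Tight} and Lemma \ref{Balls}, for each $i\in\N$ there are boundedly many unit balls outside which $u_n$ has $L^p$ norm at most $1/i$, for all large $n$. Their centers form a countable family of sequences. By a diagonal argument, we may assume that the difference of any two of these sequences is either bounded or tends to infinity.

Keep one sequence $(z_n^j)_n$ from each class of sequences at bounded distance. Then $|z_n^j-z_n^k|\to\infty$ for $j\neq k$. For every $\eps>0$, there are a finite set of indices $I$ and $R<\infty$ such that
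\begin{equation}\label{Outside}
\limsup_{n\to\infty}\int_{\R^{d+1}\setminus\bigcup_{j\in I}B(z_n^j,R)}|u_n|^p\leq\eps.
\end{equation}

Put $e_n^j=e^{iz_n^j\cdot\Phi_n}$. After another diagonal extraction, for all $j$ and $K$,
$$e_n^jg_nw_n^{1/q}\rightharpoonup G^jw_*^{1/q},\qquad e_n^ja_{n,K}w_n^{1/q}\rightharpoonup G_K^jw_*^{1/q}\qquad\text{weakly in }L^q(\R^d).$$
On the annulus $K^{-1}\leq|\eta|\leq K$, both $\Phi_n$ and $w_n$ converge uniformly. Hence $(T_na_{n,K})(\cdot+z_n^j)\to T_*G_K^j$ pointwise and boundedly, and so in $L^p_{\rm loc}$.

By weak lower semicontinuity, $\|G^j-G_K^j\|_{L^q(\sigma_*)}\leq\lim_n\|g_n-a_{n,K}\|_q$. This tends to $0$ as $K\to\infty$, by Proposition \ref{Tight}. Since $T_n$ and $T_*$ are uniformly bounded, $u_n(\cdot+z_n^j)\to T_*G^j$ in $L^p_{\rm loc}$. Together with \eqref{Outside} and Lemma \ref{Rescaled}(a), this gives
\begin{equation}\label{Sum}
N_*^p=\lim_{n\to\infty}\|u_n\|_p^p\leq\sum_j\|T_*G^j\|_p^p\leq N_*^p\sum_j\|G^j\|_{L^q(\sigma_*)}^p.
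\end{equation}

By Lemma \ref{Rescaled}(c), we may apply Lemma \ref{Bessel} to $h_n=g_nw_n^{1/q}$. It yields $\sum_j\|G^j\|_{L^q(\sigma_*)}^r\leq1$. Since $r<p$, this is compatible with \eqref{Sum} only if one profile $G=G^j$ has norm $1$ and all the others vanish. Then \eqref{Sum} shows that $\|T_*G\|_p=N_*$, and Lemma \ref{Rescaled}(a) gives $\|T_*\|_{q\to p}=N_*$.

Finally, $e_n^jh_n$ has norm $1$ and converges weakly to a function of norm $1$. By uniform convexity of $L^q$, it converges strongly.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
In the variable $\xi=\lambda_n\eta$, multiplication by $e^{iz_n\cdot\Phi_n}$ is a symmetry. After absorbing it into $f_n$, Proposition \ref{Convergence} reads
\begin{equation}\label{Final}
\lambda_n^{d/q}\jp{\lambda_n\eta}^{-1/q}f_n(\lambda_n\eta)\to G(\eta)\,w_*(\eta)^{1/q}\quad\text{in }L^q(\R^d).
\end{equation}
If $0<\lambda_*<\infty$, then strong continuity of dilations in $L^q(\R^d)$ shows that $\{f_n\}$ converges in $L^q(\H^d)$. This is the only possibility when $\kappa_-<\kappa<\kappa_+$, which proves Theorem \ref{Thm1}.

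Now let $\kappa\in\{\kappa_-,\kappa_+\}$, and let $\bar\lambda\in\{0,\infty\}$ be the endpoint that belongs to $\Lambda$. By definition, ${\bf H}^{\lim}_{d,p,q}=c(\bar\lambda)^{1/p}\|T_{\bar\lambda}\|_{q\to p}$. So Lemma \ref{Rescaled}(a) gives ${\bf H}_{d,p,q}\geq{\bf H}^{\lim}_{d,p,q}$.

If no subsequence of $\{f_n\}$ converges modulo symmetries, then $\lambda_*=\bar\lambda$. In that case \eqref{Final} and Proposition \ref{Convergence} prove Theorem \ref{Thm2}(b). They also give $\|T_{\bar\lambda}\|_{q\to p}=N(\bar\lambda)$, which means ${\bf H}_{d,p,q}={\bf H}^{\lim}_{d,p,q}$. Strict inequality therefore implies precompactness.

Conversely, suppose that ${\bf H}_{d,p,q}={\bf H}^{\lim}_{d,p,q}$. Choose an extremizing sequence $\{\psi_n\}$ for $T_{\bar\lambda}$, consisting of bounded functions with compact support in $\R^d\setminus\{0\}$. Let $f_n$ be $D_{\lambda_n}^{-1}\psi_n$, normalized in $L^q(\H^d)$. If $\lambda_n\to\bar\lambda$ fast enough, then \eqref{Scaling} and Fatou's lemma show that $\{f_n\}$ is extremizing for \eqref{Ext}.

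We may also arrange that $\sigma(\{f_n\neq0\})\to0$ if $\bar\lambda=0$, and that $\|f_n\|_\infty\to0$ if $\bar\lambda=\infty$. Symmetries preserve the distribution of $|f_n|$, so $S_nf_n\to0$ in measure for every choice of symmetries $S_n$. Since $\|S_nf_n\|_q=1$, no subsequence converges in $L^q(\H^d)$. This completes the proof of Theorem \ref{Thm2}(a).
\end{proof}

\end{document}
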